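# Wiener Integration for Arbitrary Self-Adjoint Operators: Time-Ordered Exponentials and the Feynman–Kac Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Feynman–Kac formula writes $\exp\{-t(\frac12A^2+B)\}$ as the Wiener integral of a time-ordered exponential. It is proved for arbitrary self-adjoint $A_1,\dots,A_d$ and m-sectorial $B$ whose form sum is densely defined. The time-ordered exponential exists as the limit in probability, in the weak operator topology, of time-sliced products. This holds for every slicing and operator ordering, even when the limit fails to conserve the norm. Examples show that neither strong nor almost sure convergence holds in general. Finally, for non-negative $B$ the density assumption is removed.

## 1 The generalized Feynman–Kac formula, without domain conditions

For three quarters of a century the Feynman–Kac formula has linked Brownian motion with quantum mechanics. Bodmann, Leschke and Warzel [1] derived its usual versions from a single identity for non-commuting operators,

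$$\int\! Dw\;\overleftarrow{\exp}\Big\{-i\int_0^t\! ds\,\big(\dot w(s)\cdot A-iB\big)\Big\}=\exp\Big\{-t\big(\tfrac12A^2+B\big)\Big\}.\tag{1}$$

They noted that in infinite dimensions their argument remains formal until a class of admissible operators is specified. The exponent on the right can be read as a form sum, as in Kato's product formula [2]. The difficulty lies in the integrand, because Dyson's series contains products of unbounded operators that may be undefined.

In this section we show that the integrand exists, and that (1) holds, as soon as the form sum is densely defined. We assume no commutator bounds, no invariant domain and no conservation of probability.

### 1.1 The Wiener measure and time-sliced products

We write $\mathbb E$ for integration with respect to the standard Wiener measure $Dw$ on paths in $\mathbb R^d$. Adaptedness refers to the completed filtration of $w$, and stochastic integrals are Itô integrals. The Hilbert space $\mathcal H$ is separable, its scalar product is linear in the second argument, and $\rightharpoonup$ denotes weak convergence.

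Let $A_1,\dots,A_d$ be any self-adjoint operators. Let $B$ be m-sectorial with vertex $0$, for example self-adjoint and non-negative. Denote its closed form by $b$, write $b[u]=b(u,u)$, and put

$$V=D(b)\cap\bigcap_jD(A_j),\qquad h(y,u)=\tfrac12\sum_j\langle A_jy,A_ju\rangle+b(y,u).\tag{2}$$

The form $h$ is closed and sectorial on $V$. Its operator $H$, acting in the closure $\overline V$, is the *form sum* of $\frac12A^2$ and $B$. We use the following standard facts [3, Chs. VI, IX]:

- The semigroups $e^{-tB}$, $e^{-tH}$ and their adjoints are holomorphic contraction semigroups.
- One has $|b(y,u)|^2\le C\operatorname{Re}b[y]\operatorname{Re}b[u]$, and $D(B^*)$ is a core of $b$.
- One has $\langle H^*y,u\rangle=h(y,u)$ for $y\in D(H^*)$ and $u\in V$.

A *slice* of length $\tau$ is a random contraction $F$, depending on a Wiener increment $x\in\mathbb R^d$ over time $\tau$, of one of two kinds:

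- A *staircase slice* is the product, in any non-random order, of $e^{-\tau B},e^{-ix_1A_1},\dots,e^{-ix_dA_d}$. It is always defined.
- A *polygonal slice* is the product, in either order, of $e^{-\tau B}$ and $e^{-ix\cdot A}$. We admit it only if $x\cdot A$ is essentially self-adjoint on $\bigcap_jD(A_j)$ for every $x$. For $B=0$ it gives the Wong–Zakai approximation.

A *slicing* $\pi$ consists of times $0=t_0<t_1<\dots\to\infty$ and slices $F_k$ of length $\tau_k=t_k-t_{k-1}$, evaluated at $x^{(k)}=w(t_k)-w(t_{k-1})$. Kind and order may vary with $k$. We set $|\pi|=\sup_k\tau_k$ and

$$T^\pi_t=F_k\cdots F_1\qquad\text{for }t_k\le t<t_{k+1}.\tag{3}$$

Let $u$ be a bounded adapted $\mathcal H$-valued process with weakly right-continuous paths. For $\psi\in\mathcal H$ and $y\in D(H^*)$ define its *defect*

$$\mathcal D_y(u,\psi;t)=\langle y,u(t)-\psi\rangle+\int_0^t\!\langle H^*y,u(s)\rangle\,ds+i\sum_j\int_0^t\!\langle A_jy,u(s)\rangle\,dw_j(s).\tag{4}$$

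For bounded operators, the vanishing of all defects is the Itô form of the Stratonovich equation $\dot u=-i(\dot w\cdot A-iB)u$, $u(0)=\psi$, whose solution is Dyson's series.

### 1.2 The time-ordered exponential and its Wiener integral

**Theorem 1.** *Let $V$ be dense. There is an adapted process $T$ of contractions, with weakly continuous paths, that has the following properties.*

*(a) For all $\phi\in\mathcal H$ and $t\ge0$,*

$$\boxed{\ \lim_{|\pi|\to0}\ \sup_{\|\psi\|\le1}\ \mathbb E\,\sup_{s\le t}\big|\langle\phi,(T^\pi_s-T_s)\psi\rangle\big|^2=0.\ }\tag{5}$$

*(b) All defects $\mathcal D_y(T\psi,\psi;\cdot)$ vanish almost surely. This determines $T$ among such processes.*

*(c) For all $t\ge0$,*

$$\boxed{\ \int\! Dw\;T_t(w)=e^{-tH}.\ }\tag{6}$$

The closest earlier result is the random Trotter–Kato formula of Parthasarathy and Sinha [4], summarized in [5, §3]. It treats $B=0$ and dyadic slicings, and assumes that the operator sum $\sum_jA_j^2$ is self-adjoint. Its conclusion is weak convergence in $L^2(Dw;\mathcal H)$, which becomes strong if the limit is unitary. Quantum stochastic extensions are given in [5, 6], and [6] reports a version by Lindsay and Sinha for form generators. The approximation theorem of Bouten and van Handel [7] likewise needs a unitary limit to go beyond weak convergence.

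Weak convergence in $L^2(Dw;\mathcal H)$ is convergence after averaging over the paths. It does not imply that any matrix element converges in probability, or that its second moment converges to the right value. Statement (5) gives both, with no hypothesis of unitarity. Subsection 1.4 shows that unitarity can indeed fail.

Solutions of linear Itô equations such as the one in (b) have been constructed by other means [8, 9, 10], and for them (6) is immediate. The new content of the theorem is (a), which identifies the solution with the time-ordered exponential.

The idea of the proof is as follows. We have no control of $T_t^\pi\psi$ in $V$, so all operators are placed on test vectors. These are corrected slice by slice, as in Kurtz's method of perturbed test functions [11]. The covariance of the difference of two approximations then satisfies, in the limit, a closed equation. A maximum principle shows that this equation has no non-zero positive compact solution. Closed equations for second moments were used for uniqueness in particular models in [12, 13], and compactness of density matrices underlies Tsirelson's work on unitary Brownian motions [14].

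We now carry this out in three steps. Only the third uses the density of $V$.

**First step: a single slice.**

**Lemma 1.** *Let $F_n$ be slices of lengths $\tau_n\to0$, let $M_n=\mathbb EF_n$, and let $y\in V$.*

*(i) $\mathbb E\|(F_n^*-1-ix\cdot A)y\|^2=o(\tau_n)$.*

*(ii) If $z_n\rightharpoonup z$ and $\|z_n\|^2-\|M_nz_n\|^2=O(\tau_n)$, then $z\in V$ and $\tau_n^{-1}\langle y,(1-M_n)z_n\rangle\to h(y,z)$.*

*Proof.* There are finitely many kinds and orders, so we may fix one. We write $\tau$ for $\tau_n$ and begin with single factors.

A unitary factor has the form $U=\exp(-i\sqrt\tau\,\xi\cdot A)$. Here $\xi$ is a standard Gaussian vector in the coordinates $j\in I$, and $I$ consists of one index or of all of them. In both cases $D_I=\bigcap_{j\in I}D(A_j)$ is a core of each $A_j$ with $j\in I$. By dominated convergence,

$$\mathbb E\big\|\tau^{-1/2}(U^{\pm1}-1)y'\pm i\,\xi\cdot A\,y'\big\|^2\to0,\qquad y'\in D_I.\tag{7}$$

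Write $\xi=r\omega$ with $r=|\xi|$. The mean $m=\mathbb EU$ is the average over $\omega$ of $\chi(\sqrt\tau\,\omega\cdot A)$, where $\chi(\lambda)=\mathbb E\cos\lambda r$. Since $r$ has a density, the continuous function $\chi$ exceeds $-1$ and vanishes at infinity. Hence $-c\le m\le1$, with $c\in[0,1)$ depending only on $d$. It follows that

$$\mathbb E\|(U-1)z\|^2=2\langle z,(1-m)z\rangle\le\frac2{1-c}\big(\|z\|^2-\|mz\|^2\big).\tag{8}$$

Suppose that $z_n\rightharpoonup z$ and $\|z_n\|^2-\|mz_n\|^2=O(\tau)$. By (8), $g_n=\tau^{-1/2}(U-1)z_n$ is bounded in mean square. By (7),

$$\langle y',\mathbb E\,\xi_jg_n\rangle\to-i\langle A_jy',z\rangle,\qquad y'\in D_I,\ j\in I.$$

The right-hand side is therefore bounded by $C\|y'\|$ on a core of $A_j$. Thus $z\in D(A_j)$ and $\mathbb E\,\xi_jg_n\rightharpoonup-iA_jz$. Using (7) again,

$$\tau^{-1}\langle y,(1-m)z_n\rangle=\tfrac12\,\mathbb E\big\langle\tau^{-1/2}(U-1)y,g_n\big\rangle\to\tfrac12\sum_{j\in I}\langle A_jy,A_jz\rangle .$$

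For the factor $m=e^{-\tau B}$ put $\bar z=\tau^{-1}\int_0^\tau e^{-sB}z\,ds$. Then

$$\langle y,(1-m)z\rangle=\tau\,b(y,\bar z),\qquad 2\tau\operatorname{Re}b[\bar z]\le2\!\int_0^\tau\!\operatorname{Re}b[e^{-sB}z]\,ds=\|z\|^2-\|mz\|^2.\tag{9}$$

If $z_n\rightharpoonup z$ and $\|z_n\|^2-\|mz_n\|^2=O(\tau)$, then $\bar z_n\rightharpoonup z$ and $\bar z_n$ is bounded in $D(b)$. Hence $z\in D(b)$ and $\tau^{-1}\langle y,(1-m)z_n\rangle\to b(y,z)$.

Moreover, (9) gives $\|(m^*-1)y\|^2\le C\tau\operatorname{Re}b[y]$ for all $y\in D(b)$. The left-hand side is $O(\tau^2)$ on the core $D(B^*)$, so it is $o(\tau)$ on all of $D(b)$.

Now let $F_n=f_L\cdots f_1$, with independent factors of means $m_l$. For (i), write

$$(F_n^*-1)y=\sum_lf_1^*\cdots f_{l-1}^*(f_l^*-1)y$$

and insert the expansions just obtained. The prefactors may be dropped, since they are independent of $f_l$ and tend to $1$ strongly in mean square.

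For (ii), put $z_n^{(l)}=m_l\cdots m_1z_n$. These vectors all tend weakly to $z$, because $m_l^*\to1$ strongly. The losses $\|z_n^{(l-1)}\|^2-\|z_n^{(l)}\|^2$ are non-negative and have sum $O(\tau)$. The single-factor results therefore apply to each term of $(1-M_n)z_n=\sum_l(1-m_l)z_n^{(l-1)}$. ∎

**Second step: the products almost solve the equation.**

**Lemma 2.** *For $y\in D(H^*)$ and $t\ge0$,*

$$\lim_{|\pi|\to0}\ \sup_{\|\psi\|\le1}\mathbb E\sup_{s\le t}|\mathcal D_y(T^\pi\psi,\psi;s)|^2=0 .$$

*Proof.* For a slice $F$ of length $\tau$ and mean $M$, put $r=(M^*-1+\tau H^*)y$. We claim that there is an $\varepsilon$, tending to $0$ with $|\pi|$, such that for all slices with $\tau\le|\pi|$ and all $z\in\mathcal H$,

$$\mathbb E\|(F^*-1-ix\cdot A)y\|^2\le\varepsilon^2\tau,\qquad\|r\|^2\le\varepsilon^2\tau,\tag{10}$$

$$|\langle r,z\rangle|\le\varepsilon\sqrt\tau\,\big(\tau\|z\|^2+\|z\|^2-\|Mz\|^2\big)^{1/2}.\tag{11}$$

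The first bound in (10) is Lemma 1(i), and the second follows by taking the mean inside the norm. If (11) failed, there would be slices with $\tau_n\to0$ and vectors $z_n$ such that

$$\|z_n\|^2+\tau_n^{-1}\big(\|z_n\|^2-\|M_nz_n\|^2\big)=1,\qquad\inf_n\tau_n^{-1}|\langle r_n,z_n\rangle|>0 .$$

Along a subsequence $z_n\rightharpoonup z$. Lemma 1(ii) then gives $\tau_n^{-1}\langle r_n,z_n\rangle\to\langle H^*y,z\rangle-h(y,z)=0$, a contradiction.

Let $|\pi|\le1$, and choose $n$ with $t_{n-1}\le t<t_n$. With $M_k=\mathbb EF_k$, define non-random test vectors backwards in time by

$$y_n=y,\qquad y_{k-1}=M_k^*y_k+\tau_kH^*y .$$

The corrections $z_k=y_k-y$ satisfy $z_n=0$ and $z_{k-1}=M_k^*z_k+r_k$. Put $\delta_k=\|z_k\|^2-\|M_k^*z_k\|^2$.

The operator $K=M_kM_k^*$ obeys $K-K^2\le1-K$, which means that $\|M_k^*z_k\|^2-\|M_kM_k^*z_k\|^2\le\delta_k$. So (11), applied to $M_k^*z_k$, yields

$$2|\langle r_k,M_k^*z_k\rangle|\le2\varepsilon^2\tau_k+\tfrac12\big(\tau_k\|z_k\|^2+\delta_k\big).$$

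Expanding $\|z_{k-1}\|^2$ and using (10), we obtain

$$\|z_{k-1}\|^2+\tfrac12\delta_k\le\big(1+\tfrac12\tau_k\big)\|z_k\|^2+3\varepsilon^2\tau_k .$$

By the discrete Gronwall inequality, with $C$ depending only on $t$,

$$\max_k\|z_k\|^2+\sum_k\delta_k\le C\varepsilon^2.\tag{12}$$

Next define $\eta_k=(F_k^*-M_k^*)y_k-i\,x^{(k)}\!\cdot A\,y$. This vector is centred and independent of the path up to time $t_{k-1}$. Split $y_k=y+z_k$. The part of $\eta_k$ coming from $z_k$ has mean square $\mathbb E\|F_k^*z_k\|^2-\|M_k^*z_k\|^2\le\delta_k$. The remaining part has mean square at most $\varepsilon^2\tau_k$, by (10). Hence $\sum_k\mathbb E\|\eta_k\|^2\le C\varepsilon^2$.

With $u_k=T^\pi_{t_k}\psi$, the recursion for $y_k$ gives

$$\langle y_k,u_k\rangle-\langle y_{k-1},u_{k-1}\rangle=\big\langle i\,x^{(k)}\!\cdot A\,y-\tau_kH^*y+\eta_k,\ u_{k-1}\big\rangle .$$

Summation turns this into

$$\mathcal D_y(T^\pi\psi,\psi;t_k)=\langle z_0,\psi\rangle-\langle z_k,u_k\rangle+\sum_{l\le k}\langle\eta_l,u_{l-1}\rangle .$$

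The last sum is a martingale. By (12) and Doob's inequality, the maximum over $k\le n$ has mean square at most $C\varepsilon^2$.

Between grid points the defect changes by at most $|\pi|\,\|H^*y\|$ plus $\sum_j\|A_jy\|$ times the modulus of continuity of $w$ at scale $|\pi|$. This bound tends to $0$ in mean square. ∎

**Third step: approximate solutions approach one another.**

**Lemma 3.** *Let $\zeta_n$ be adapted, weakly right-continuous processes with $\|\zeta_n(s)\|\le2$. Suppose that $\mathbb E\sup_{s\le t}|\mathcal D_y(\zeta_n,0;s)|^2\to0$ for all $y\in D(H^*)$ and all $t$. Then $\mathbb E\sup_{s\le t}|\langle\phi,\zeta_n(s)\rangle|^2\to0$ for all $\phi\in\mathcal H$ and all $t$.*

*Proof.* The positive operators

$$R_n=\int_0^\infty\! ds\;e^{-s}\,\mathbb E\,|\zeta_n(s)\rangle\langle\zeta_n(s)|$$

have trace at most $4$. Let $R$ be the weak limit of a subsequence. By Fatou's lemma $\operatorname{tr}R\le4$, so $R$ is compact.

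For $y\in D(H^*)$ consider

$$X_n(t)=\langle y,\zeta_n(t)\rangle-\mathcal D_y(\zeta_n,0;t)=-\int_0^t\!\langle H^*y,\zeta_n\rangle\,ds-i\sum_j\int_0^t\!\langle A_jy,\zeta_n\rangle\,dw_j .$$

Itô's formula and a Laplace transform give

$$\int_0^\infty\! e^{-s}\,\mathbb E\Big[|X_n|^2+2\operatorname{Re}\big(\overline{X_n}\,\langle H^*y,\zeta_n\rangle\big)-\sum_j|\langle A_jy,\zeta_n\rangle|^2\Big]ds=0 .$$

The mean square of the defect is at most $C(1+s^2)$, uniformly in $n$. By dominated convergence we may replace $X_n$ by $\langle y,\zeta_n\rangle$ in the limit. Thus

$$\langle y,Ry\rangle+2\operatorname{Re}\langle H^*y,Ry\rangle=\sum_j\langle A_jy,RA_jy\rangle .\tag{13}$$

Suppose that $R\ne0$. By compactness there is a unit vector $\phi$ with $R\phi=\|R\|\phi$. For $s>0$, insert $y_s=e^{-sH^*}\phi$ in (13). Since

$$\sum_j\|A_jy_s\|^2\le2\operatorname{Re}h[y_s]=-\frac d{ds}\|y_s\|^2,$$

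we find

$$-\frac d{ds}\Big(e^{-s}\langle y_s,Ry_s\rangle\Big)=e^{-s}\sum_j\langle A_jy_s,RA_jy_s\rangle\le-\|R\|\,e^{-s}\frac d{ds}\|y_s\|^2 .$$

Integration over $s>0$ yields

$$\|R\|\le\|R\|\Big(1-\int_0^\infty e^{-s}\|y_s\|^2ds\Big)<\|R\|,$$

which is absurd. So $R=0$, and the whole sequence $R_n$ tends weakly to $0$.

The integrands defining $X_n$ therefore tend to $0$ in mean square on bounded time intervals. Doob's inequality gives $\mathbb E\sup_{s\le t}|X_n(s)|^2\to0$. This proves the claim for $\phi\in D(H^*)$, and by density for all $\phi$. ∎

*Proof of Theorem 1.* Take two sequences of slicings $\pi_n,\pi_n'$ with mesh tending to $0$, and any vectors $\psi_n$ in the unit ball. By Lemma 2, Lemma 3 applies to $\zeta_n=(T^{\pi_n}-T^{\pi_n'})\psi_n$. Hence $T^\pi$ is a Cauchy family in the sense of (5).

Along some sequence of slicings, all matrix elements in a fixed orthonormal basis then converge almost surely and locally uniformly in time. Their limits define adapted contractions $T_t$, and Fatou's lemma gives (5).

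Passing to the limit in Lemma 2 shows that the defects of $T\psi$ vanish. By (4), $t\mapsto\langle y,T_t\psi\rangle$ is then almost surely continuous. Countable dense sets of $y$ and $\psi$ give weak continuity of the paths. Uniqueness is Lemma 3 for a constant sequence.

Finally, $\bar u(s)=\mathbb E\,T_s\psi$ is weakly continuous and obeys $\frac d{ds}\langle y,\bar u(s)\rangle=-\langle H^*y,\bar u(s)\rangle$. So $\langle e^{-(t-s)H^*}y,\bar u(s)\rangle$ is constant for $0\le s\le t$, which proves (6). ∎

Three remarks complete this subsection.

- **Dyson's series with a cut-off has the same limit.** Let $B$ be self-adjoint. Put $A_j^{(n)}=A_j1_{\{|A_j|\le n\}}$ and $B^{(n)}=B\,1_{\{B\le n\}}$, and let $T^{(n)}$ and $H_n$ belong to these bounded operators. Then $T^{(n)}\to T$ in the sense of (5).

  To see this, let $y\in D(H)$ and $y_n=(1+H_n)^{-1}(1+H)y$. The forms of $H_n$ increase to $h$, so the resolvents converge strongly [15]. Thus $y_n\to y$ and $H_ny_n\to Hy$. The vectors $\big((A^{(n)}_jy_n/\sqrt2)_j,\,(B^{(n)})^{1/2}y_n\big)$ have squared norm $\langle y_n,H_ny_n\rangle\to h[y]$. They converge weakly to $\big((A_jy/\sqrt2)_j,\,B^{1/2}y\big)$, and hence strongly. Testing the equation for $T^{(n)}\psi$ with $y_n$ now shows that its defect (4) tends to $0$, uniformly in $\|\psi\|\le1$. Lemma 3 applies.

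- **The limit is multiplicative.** For fixed $s,t$ one has $T_{s+t}(w)=T_t\big(w(s+\cdot)-w(s)\big)\,T_s(w)$ almost surely. This identity holds for slicings that contain the point $s$. It survives the limit because the two factors are independent and (5) is uniform in $\psi$.

- **All moments converge.** Matrix elements are bounded, so (5) gives convergence of the Wiener integral of any product of them. First moments recover Kato's product formula. Second moments show that $\mathbb E\,T_t^\pi\rho\,(T_t^\pi)^*$, a Trotter product of Lindblad semigroups in the staircase case, tends weakly to $\mathbb E\,T_t\rho\,T_t^*$ for every density matrix $\rho$.

### 1.3 The standard Feynman–Kac formula

Let $\mathcal H=L^2(\mathbb R^d;\mathbb C^N)$. Let $a_1,\dots,a_d$ be locally integrable functions with Hermitian matrices as values, and let $B=v(q)$ be multiplication by a measurable non-negative matrix function.

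On almost every line parallel to the $j$-th axis, the equation $\partial_jg_j=ia_jg_j$ has a unitary solution with $g_j=1$ at $q_j=0$. Therefore $A_j=g_jp_jg_j^{-1}$ is a self-adjoint realization of $p_j-a_j(q)$. Its unitary group is a translation combined with parallel transport along that line.

For a staircase slicing that contains the point $t$, it follows that

$$T_t^\pi=W_t^\pi(q,w)\,e^{-iw(t)\cdot p}.$$

Here $W^\pi_t$ is the ordered product of the parallel transports along a staircase path and of the factors $e^{-\tau_kv}$. Matrix multiplication operators form a weakly closed set. If $V$ is dense, Theorem 1 therefore shows that $W_t^\pi$ converges in probability, in the weak operator topology, to multiplication by a matrix function $W_t$ with $\|W_t\|\le1$. Local averaging in $q$ gives a version that is jointly measurable in $(q,w)$. Then (6) reads

$$\boxed{\ \big(e^{-tH}\psi\big)(q)=\int\! Dw\;W_t(q,w)\,\psi\big(q-w(t)\big)\quad\text{for almost every }q.\ }\tag{14}$$

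Two comments are in order.

- The conditions listed in [1] include $a^2,\nabla\cdot a\in L^1_{\rm loc}$, and for scalar $a\in L^2_{\rm loc}$ the divergence condition is known to be dispensable; see [16]. Formula (14) allows non-commuting $a_j$ that are merely locally integrable. By Section 2, it holds without density of $V$ if $e^{-tH}$ is extended by zero on $V^\perp$.
- Unlike the formulas in [1], (14) does not cover potentials $v$ that are unbounded below.

### 1.4 On the mode of convergence

For $B=0$ the products $T_t^\pi$ are unitary. Expanding the square and using Theorem 1 gives

$$\lim_{|\pi|\to0}\mathbb E\|(T_t^\pi-T_t)\psi\|^2=\|\psi\|^2-\mathbb E\|T_t\psi\|^2.\tag{15}$$

So strong convergence holds exactly when no norm is lost. The next result shows that both the topology and the probabilistic mode of convergence in Theorem 1 are dictated by the problem.

**Proposition 2.** *Let $d=2$ and $B=0$.*

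*(a) The limit (15) can be positive, even if $A_1$ and $A_2$ have a common invariant core and $H$ has compact resolvent.*

*(b) A matrix element of $T_1^\pi$ can diverge with positive probability along the dyadic slicings, even if $A_1$ is bounded.*

*Proof of (a).* We use an explosive birth-and-death chain, in the spirit of [12]. On $\ell^2(\mathbb N_0)$, with basis $(e_n)$, put $\lambda_n=(n+1)^2$ and

$$S_n=\lambda_n\big(|e_n\rangle\langle e_{n+1}|+|e_{n+1}\rangle\langle e_n|\big).$$

Let $A_1$ be the direct sum of the $S_n$ with even $n$, and $A_2$ the direct sum of those with odd $n$. The finitely supported sequences form a common invariant core. With $\lambda_{-1}=0$, we have $He_n=\frac12(\lambda_{n-1}^2+\lambda_n^2)e_n$.

Put

$$r_n=\int_0^\infty e^{-t}\,\mathbb E|\langle e_n,T_te_0\rangle|^2dt,\qquad\Phi_n=\lambda_n^2(r_n-r_{n+1}),\qquad\Phi_{-1}=0.$$

Theorem 1(b) and Itô's formula give $r_n-\delta_{n0}=\Phi_{n-1}-\Phi_n$. Hence $\Phi_n=1-\sum_{k\le n}r_k$.

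Suppose that $\sum_kr_k=1$. Then $\Phi_n=\sum_{k>n}r_k$ is non-negative and non-increasing, and $r_k=\sum_{l\ge k}\Phi_l\lambda_l^{-2}$. Consequently

$$\Phi_0=\sum_{k\ge1}r_k\le\Phi_0\sum_{l\ge1}\frac l{(l+1)^4}.$$

The last sum is less than $1$, so $\Phi_0=0$. Then all $\Phi_l$ and all $r_k$ vanish, a contradiction. Therefore $\sum_kr_k<1$, and $\mathbb E\|T_te_0\|^2<1$ for some $t$.

*Proof of (b).* Let $\mathcal H=L^2\big((\mathbb R/2\pi\mathbb Z)^{\mathbb N}\big)$ with normalized Haar measure. Let $A_1$ be multiplication by $\sum_{m\ge1}2^{-m}\cos\theta_m$. Define $A_2$ by $(e^{-ixA_2}\psi)(\theta)=\psi(\theta-x\Lambda)$, where the real numbers $\Lambda_m$ are chosen below.

Let $\pi_n$ have step $2^{-n}$ and slices $e^{-ix_2A_2}e^{-ix_1A_1}$, and write $[s]_n=2^{-n}\lfloor2^ns\rfloor$. Moving all translations to the left and integrating over $\theta$ gives

$$X_n:=\langle1,T_1^{\pi_n}1\rangle=\prod_{m\ge1}J_0\big(2^{-m}|Z_n(\Lambda_m)|\big),\qquad Z_n(\lambda)=\int_0^1e^{i\lambda w_2([s]_n)}dw_1(s),$$

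with the Bessel function $J_0$. Fix $\kappa$ such that $|J_0|\le\frac12$ on $[\kappa,\infty)$.

As $\lambda\to\infty$, any finitely many phases $\lambda w_2(r)$ mod $2\pi$, with distinct $r>0$, converge in law to independent uniform variables $\vartheta(r)$. This is the Riemann–Lebesgue lemma. Hence finitely many of the $\operatorname{Re}Z_n(\lambda)$ converge jointly in law to

$$Y_n=\int_0^1\cos\vartheta([s]_n)\,dw_1(s),$$

where $\vartheta$ is independent of $w_1$ and $\vartheta(0)=0$.

Given $\vartheta$, the $Y_n$ are centred and jointly Gaussian. Their conditional variances tend to $\frac12$ by the law of large numbers. For $n<n'$ the conditional covariance is an average over $2^{n'}$ grid points. The points of the coarser grid contribute at most $2^{n-n'}$. The others contribute orthogonal terms of total mean square at most $2^{-n'}$. So for fixed $K$ and $L\to\infty$, the vector $(Y_L,Y_{2L},\dots,Y_{KL})$ tends in law to $K$ independent normal variables of variance $\frac12$.

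For each $m$, choose first $K$, then $L\ge m$, and then $\Lambda_m$ large. In this way we arrange that, with probability greater than $1-2^{-m}$, some $n\ge m$ has $|Z_n(\Lambda_m)|>2^m\kappa$. By the Borel–Cantelli lemma, $\liminf_n|X_n|\le\frac12$ almost surely.

On the other hand, $X_n$ tends in probability to $X=\langle1,T_11\rangle$. By (6) and Jensen's inequality,

$$\mathbb EX=\langle1,e^{-H}1\rangle\ge e^{-h[1]}=e^{-1/12}>\tfrac12 .$$

Thus $|X|>\frac12$ with positive probability. A subsequence of $X_n$ converges almost surely to $X$, so on that event the full sequence diverges. ∎

## 2 Product formulas for non-densely defined Hamiltonians

The domains of two self-adjoint operators may meet only in $0$. An example is $A_1=p$ and $A_2=f(q)$ on $L^2(\mathbb R)$, with a real measurable $f$ that is square-integrable on no interval. The products (3) still make sense. For deterministic products, Kato [2] showed that the limit then lives on $\overline V$. We now prove the same for the random products.

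Let $B\ge0$ be self-adjoint, and let $P$ be the projection onto $\overline V$. We make no assumption on $V$.

**Theorem 3.** *There is an adapted, weakly continuous process $T=PTP$ of contractions with vanishing defects. It satisfies (5) for all $\phi\in\overline V$, and*

$$\boxed{\ \int\! Dw\;T_t(w)=e^{-tH}P.\ }\tag{16}$$

*For $\phi\perp V$ and $t\ge0$,*

$$\lim_{|\pi|\to0}\ \sup_{\|\psi\|\le1}\int_0^t\mathbb E|\langle\phi,T_s^\pi\psi\rangle|^2ds=0.\tag{17}$$

*Along equidistant slicings of one fixed kind and order, $\langle\phi,T_t^\pi\psi\rangle\to\langle\phi,T_t\psi\rangle$ in mean square for all $\phi,\psi\in\mathcal H$ and all $t>0$.*

The proof follows the evolution of density matrices. A slice acts on Hilbert–Schmidt operators by $\mathcal M\rho=\mathbb E\,F\rho F^*$. This map is the product of the corresponding maps $\mu$ of the single factors.

Each $\mu$ is self-adjoint, with $-c\le\mu\le1$. For $e^{-\tau B}$ this is clear. For a unitary factor, the argument leading to (8) applies to the unitary map $\rho\mapsto U\rho U^*$, and (8) holds for it in the Hilbert–Schmidt norm $\|\cdot\|_2$.

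For $\rho\ge0$ with $\operatorname{tr}\rho\le1$, define the loss

$$\ell(\rho)=\|\rho\|_2^2-\|\mathcal M\rho\|_2^2+\operatorname{tr}\rho-\operatorname{tr}\mathcal M\rho .$$

Every factor contributes non-negatively to both differences.

**Lemma 4.** *Consider slices of lengths $\tau_n\to0$ and operators $\rho_n\ge0$ with $\operatorname{tr}\rho_n\le1$ and $\ell(\rho_n)=O(\tau_n)$. If $\rho_n\to\rho$ weakly, then $\rho=P\rho P$.*

*Proof.* As in Lemma 1, all intermediate operators have the same weak limit, so the factors may be treated separately. The limit $\rho$ is positive and compact. It suffices to show that, for each eigenvalue $\nu>0$, the finite-rank spectral projection $\Pi$ has its range in $V$.

For the factor $e^{-\tau B}$, the inequality $1-e^{-2\tau B}\ge2\tau Be^{-2\tau B}$ shows that $\operatorname{tr}(B\,\mu\rho_n)$ is bounded. In the limit,

$$\nu\,\|\Pi B^{1/2}y\|^2\le\langle B^{1/2}y,\rho B^{1/2}y\rangle\le C\|y\|^2,\qquad y\in D(B^{1/2}).$$

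So the range of $\Pi$ lies in $D(B^{1/2})$.

For a unitary factor and $j\in I$, the operators $G_n=\tau_n^{-1/2}\,\mathbb E\,\xi_j(U\rho_nU^*-\rho_n)$ are bounded, by the Hilbert–Schmidt version of (8). By (7),

$$\langle y,G_ny'\rangle\to-i\big(\langle A_jy,\rho y'\rangle-\langle y,\rho A_jy'\rangle\big),\qquad y,y'\in D_I .$$

The commutator form on the right is therefore bounded on a core of $A_j$, and hence on $D(A_j)$. It follows that $\|[e^{isA_j},\rho]\|=O(s)$ as $s\downarrow0$. The contour integral for $\Pi$ gives $\|[e^{isA_j},\Pi]\|=O(s)$ as well.

For $y\in D(A_j)$ we conclude that $\|(e^{isA_j}-1)\Pi y\|=O(s)$, that is, $\Pi y\in D(A_j)$. Since $D(A_j)$ is dense and $\Pi$ has finite rank, $\Pi D(A_j)$ is the whole range of $\Pi$. ∎

*Proof of Theorem 3.* Let $\phi\perp V$ and $\psi$ lie in the unit ball. With $u_k=T^\pi_{t_k}\psi$, put $\rho_k=\mathbb E|u_k\rangle\langle u_k|$, so that $\rho_k=\mathcal M_k\rho_{k-1}$.

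The losses $\ell_k=\ell(\rho_{k-1})$ telescope, and their sum is at most $2$. For any $K>0$, the slices with $\ell_k>K\tau_k$ thus have total length at most $2/K$. On the other slices, $\langle\phi,\rho_{k-1}\phi\rangle$ tends to $0$ uniformly as $|\pi|\to0$, by Lemma 4 and weak compactness. Letting $K\to\infty$ proves (17).

Lemmas 1 and 2 did not use density. In Lemma 3, the operator $R$ vanishes on $V^\perp$ whenever $\zeta_n$ is a difference of time-sliced processes, by (17), or takes values in $\overline V$. Its top eigenvector then lies in $\overline V$, so that proof gives $R=0$ and the conclusion for all $\phi\in\overline V$.

The proof of Theorem 1 now produces $T=\lim PT^\pi$. In the defects, (17) disposes of the components $(1-P)A_jy$. The process $T(1-P)\psi$ has vanishing defects with initial value $0$, so it is zero. This gives $T=PTP$, and (16) follows as before.

It remains to remove the time average in (17) for equidistant slicings, where $\rho_k=\mathcal M^k\rho_0$ with $\mathcal M=\mu_L\cdots\mu_1$. We use a numerical-range argument going back to Delyon and Delyon [17].

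Let $\sigma$ be a Hilbert–Schmidt operator of norm one. Put $\sigma_l=\mu_l\cdots\mu_1\sigma$ and $\delta=1-\|\mathcal M\sigma\|_2^2$. From $-c\le\mu_l\le1$ we get

$$0\le\langle\sigma_{l-1},\sigma_{l-1}-\sigma_l\rangle\le\frac\delta{1-c},\qquad\|\sigma_{l-1}-\sigma_l\|_2^2\le\frac{2\delta}{1-c}.$$

Hence $z=\langle\sigma,\mathcal M\sigma\rangle$ satisfies

$$|1-z|\le\sum_l|\langle\sigma,\sigma_{l-1}-\sigma_l\rangle|\le C\delta\le2C(1-|z|),$$

with $C$ depending only on $d$. So $|z^k(1-z)|\le2C/k$ on the numerical range of $\mathcal M$.

By the theorem of Crouzeix and Palencia [18], the norm of a polynomial in a bounded operator is at most $1+\sqrt2$ times its supremum on the numerical range. Therefore $\|\mathcal M^{k+1}-\mathcal M^k\|\le C'/k$.

For step length $\tau$, let $k=\lfloor t/\tau\rfloor$ and $0<\alpha<1$. Then $\langle\phi,\rho_k\phi\rangle$ differs by at most $C'\alpha/(1-\alpha)$ from the average of $\langle\phi,\rho_l\phi\rangle$ over $(1-\alpha)k\le l\le k$. That average tends to $0$ with $\tau$, by (17). Letting $\alpha\to0$ completes the proof. ∎

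Two questions remain open here. The correctors in Lemma 2 rely on the independence of the slices, so we do not know whether smoothing the paths by convolution leads to the same limit in this generality. Also, the real-time formula of [1] uses non-Hermitian $A_j$, for which the slices are not contractions and our argument does not apply.
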